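\documentclass{article}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Reconstructing 3-colored grids within\\ a logarithmic error is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how closely a coloring of an $m\times n$ grid can match prescribed numbers of cells of each color in each row and column. The error of a coloring is the sum of all its deviations from these numbers. D\"urr, Gui\~nez and Matamala proved that for three colors it is NP-hard to decide whether error zero is possible. We show that it is NP-hard even to distinguish error zero from error $\Omega(\log(m+n))$. This bound is optimal: we give a polynomial time algorithm whose error exceeds the minimum by $O(\log(m+n))$. We also show that with four or more colors the gap is polynomial.
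\end{abstract}

\section{Introduction}

In discrete tomography one tries to recover a finite object, such as the arrangement of the atoms in a crystal, from counts taken along a few directions. With two directions and several kinds of atoms, this is a question about coloring a grid.

Let $M$ be a coloring of the $m\times n$ grid with colors $0,\dots,k-1$. Its \emph{projections} $r^c_i(M)$ and $s^c_j(M)$ count the cells of color $c$ in row $i$ and in column $j$. An instance of \textsc{$k$-color Tomography} consists of nonnegative integers $r^c_i,s^c_j$ such that, for all $i,j,c$,
\begin{equation}\label{eq:consistent}
 \sum_c r^c_i=n,\qquad \sum_c s^c_j=m,\qquad \sum_i r^c_i=\sum_j s^c_j .
\end{equation}
The \emph{error} of $M$ is
\[
 \err(M)=\sum_{i,c}|r^c_i(M)-r^c_i|+\sum_{j,c}|s^c_j(M)-s^c_j| .
\]
We call the two sums the row error and the column error, and write $\opt$ for the least error of any coloring. The instance is \emph{feasible} if $\opt=0$.

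For two colors, feasibility was characterized by Gale and Ryser~\cite{Gale,Ryser}, and computing $\opt$ is a minimum cost flow problem. Deciding feasibility was proved NP-hard for $k\ge7$ by Gardner, Gritzmann and Prangenberg~\cite{GGP}, for $k\ge4$ by Chrobak and D\"urr~\cite{CD}, and finally for $k=3$ by D\"urr, Gui\~nez and Matamala~\cite{DGM}. These theorems leave open whether one can efficiently find a coloring that misses only a few of the counts. Approximate reconstruction has been studied for binary and greyscale images~\cite{AG,BFT,GVW}, but we know of no earlier bounds of the following kind.
\begin{itemize}
\item For three colors, it is NP-hard to distinguish $\opt=0$ from $\opt>c_0\log(m+n)$, for some constant $c_0>0$ (Theorem~\ref{thm:main}).
\item For three colors, error $\opt+O(\log(m+n))$ can be reached in polynomial time (Theorem~\ref{thm:alg}). So unless P${}={}$NP, the first result is optimal up to the value of $c_0$.
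\item For $k\ge4$ colors, it is NP-hard to distinguish $\opt=0$ from $\opt>(m+n)^{0.2}$, and the exponent can be taken to tend to $1$ as $k$ grows (Theorem~\ref{thm:more}).
\end{itemize}

Our gadget uses the three permutations with which Newman, Neiman and Nikolov refuted a conjecture of Beck~\cite{NNN}, and its analysis follows Franks~\cite{Franks}. Combining set splitting with a discrepancy lower bound is an idea of Charikar, Newman and Nikolov~\cite{CNN}. Three permutations are also related to bin packing~\cite{EPR}. There the integrality gap is at most logarithmic~\cite{HR}, while additive hardness was only recently proved for every constant~\cite{OpenAI} and then for $\Omega(\log^*)$~\cite{DA}. We do not use these results. The main new step in our reduction is to let the weights in the construction of~\cite{NNN} depend on an unknown, while still using only three orders.

We now fix some notation. For three colors, colors and indices of orders are taken modulo $3$. For a vector $x$ and a set $P$ of indices, $x(P)=\sum_{v\in P}x_v$. Prefixes and suffixes of a linear order include the empty set and the whole set. A \emph{line} is a row or a column.

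We need one fact about two colors. The \emph{conjugate} of a non-increasing vector $\lambda\in\{0,\dots,H\}^m$ is given by $\lambda^*_j=|\{t:\lambda_t\ge j\}|$ for $1\le j\le H$. It satisfies
\begin{equation}\label{eq:conj}
 \sum_j\min(t,\lambda^*_j)=\lambda_1+\dots+\lambda_t .
\end{equation}

\begin{lemma}[\cite{Gale,Ryser}]\label{lem:GR}
Let $\rho\in\mathbb N^m$ be non-increasing with the same sum as $\lambda$. There is an $m\times H$ binary matrix with row sums $\rho$ and column sums $\lambda^*$ if and only if $\rho_1+\dots+\rho_t\le\lambda_1+\dots+\lambda_t$ for all $t$.
\end{lemma}

\section{The gadget}

The gadget is a system of linear constraints. It forces a certain ratio to be close to an integer, even when every constraint may be violated by a logarithmic amount.

Fix $d\ge1$ and let $W=4^d$. Consider the complete ternary tree of depth $d$, whose nodes are words over $\{0,1,2\}$, and let $\Lambda=\{0,1,2\}^d$ be its set of leaves. For $\pi\in\{0,1,2\}$, let $<_\pi$ be the lexicographic order on $\Lambda$ in which the digits are ordered $\pi,\pi+1,\pi+2$.

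Give the root weight $W$. If an inner node $u$ has weight $\omega$, let $a=\lfloor(\omega-1)/3\rfloor$ and give its children $u0,u1,u2$ the weights $a$, $a+1$ and $\omega-2a-1$. By induction a node of height $h$ has weight at least $4^h$, so all weights are positive. We write $\omega(P)$ for the total weight of a set $P$ of leaves.

The gadget has integer variables $o$, $x_v$ for $v\in\Lambda$, and $g(0),\dots,g(W)$. Its constraints are
\begin{align}
 2g(t)&=g(2t) &&\text{for } 0\le t\le W/2,\tag{G1}\\
 2g(t)&=g(2t-W)+g(W) &&\text{for } W/2<t\le W,\tag{G2}\\
 o+x(P)&\le g(\omega(P)) &&\text{for every prefix $P$ of $<_0$ or of $<_1$},\tag{G3}\\
 o+x(P)&\ge g(\omega(P)) &&\text{for every suffix $P$ of $<_2$}.\tag{G4}
\end{align}

\begin{lemma}\label{lem:gadget}
For $\theta\in\{0,1\}$, the values $o=0$, $x_v=\theta\omega(v)$, $g(t)=\theta t$ satisfy the gadget. Conversely, if integer values violate each constraint by at most $\eta$, then $\theta=g(W)/W$ is within $72\eta/d$ of an integer.
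\end{lemma}
\begin{myproof}
The first statement is immediate. For the second, we begin with the doubling argument of Hyers~\cite{Hyers}. The function $e(t)=g(t)-\theta t$ satisfies (G1) and (G2) up to $\eta$, and $e(W)=0$. At a point $t$ that maximizes $|e(t)|$ we get $2|e(t)|\le|e(t)|+\eta$. Hence $|g(t)-\theta t|\le\eta$ for all $t$.

Let $z_v=x_v-\theta\omega(v)$. Then $o+z(P)\le2\eta$ for the sets in (G3), and $o+z(P)\ge-2\eta$ for the sets in (G4). Both families contain $\emptyset$ and $\Lambda$, so $|o|\le2\eta$ and $|o+z(\Lambda)|\le2\eta$. A prefix of $<_2$ is the complement of a suffix, and therefore
\begin{equation}\label{eq:z}
 z(\Lambda)\ge-4\eta,\qquad z(P)\le4\eta\quad\text{for every prefix $P$ of each of the three orders.}
\end{equation}

For a node $u$, let $z(u)$ be the sum of $z$ over the leaves below $u$. Let $P_\pi(u)$ be the set of leaves that precede all of these in $<_\pi$, and put
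\[
 \Phi(u)=\tfrac32z(u)+\sum_\pi z(P_\pi(u)).
\]
By~\eqref{eq:z}, $\Phi\ge-6\eta$ at the root. At a leaf $v$ we have $\Phi(v)=\frac12\sum_\pi\big(z(P_\pi(v))+z(P_\pi(v)\cup\{v\})\big)\le12\eta$.

Let $u$ be an inner node and write $Z_a$ for the value of $z$ at its child $ua$. The digit $a-1$ precedes $a$ in two of the orders, and the digit $a+1$ precedes $a$ in one. Hence
\[
 \Phi(ua)-\Phi(u)=2Z_{a-1}+Z_{a+1}+\tfrac32Z_a-\tfrac32(Z_0+Z_1+Z_2)=\tfrac12(Z_{a-1}-Z_{a+1}).
\]
These three increments sum to zero. Let $\delta$ be the distance from $\theta$ to the nearest integer. The weights of $u1$ and $u0$ differ by one, so $Z_1-Z_0\equiv-\theta\pmod 1$, and one increment has absolute value at least $\delta/2$. Thus some increment is at least $\delta/4$. Following such children from the root to a leaf gives $d\delta/4\le18\eta$.
\end{myproof}

\section{The reduction}

We reduce from the following NP-complete problem~\cite[problem SP4]{GJ}. The entries of a triple need not be distinct.

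\vspace{.2cm}
\textsc{Set Splitting Problem}
\begin{itemize}
\item[] \textbf{Input:} an integer $\nu$ and $\ell\ge1$ triples $(a_j,b_j,c_j)$ of elements of $\{1,\dots,\nu\}$.
\item[] \textbf{Output:} a vector $\theta\in\{0,1\}^\nu$ with $1\le\theta_{a_j}+\theta_{b_j}+\theta_{c_j}\le2$ for every $j$.
\end{itemize}
\vspace{.2cm}

We first show that a 3-colored grid can express bounds on prefix sums in three orders. Then we show that three orders can express a much richer class of systems, which includes the gadget. Both steps lose only a constant factor in the error.

\subsection{Prefix systems}

A \emph{prefix system} consists of a set $V$ with three linear orders, a positive integer $B$, and constraints $x(P)\le b$. In each constraint, $P$ is a nonempty proper prefix of one of the orders and $b$ is an integer with $|b|\le B$. A \emph{solution} is a vector $x\in\{-B,\dots,B\}^V$ with $x(V)=0$ that satisfies the constraints. A \emph{$K$-solution} is any $x\in\mathbb Z^V$ with $|x(V)|\le K$ that violates each constraint by at most $K$.

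\begin{lemma}\label{lem:prefix}
From a prefix system one can build a 3-color instance, in time polynomial in $|V|$ and $B$, with the following properties. If the system has a solution, then the instance is feasible. If the instance has a coloring of error $E$, then the system has a $2E$-solution.
\end{lemma}
\begin{myproof}
Let $m=|V|$, $D=4mB$ and $H=D(m+1)$. For $0<t<m$, let $b_\pi(t)$ be the smallest bound imposed on the prefix of size $t$ of order $\pi$, or $mB$ if there is none. Let $b_\pi(0)=b_\pi(m)=0$. If $v$ is the $t$-th element of order $\pi$, put
\[
 \alpha_\pi(v)=D(m+1-t),\qquad \lambda_{\pi,t}=\alpha_\pi(v)+b_\pi(t)-b_\pi(t-1).
\]
By the choice of $D$, the vector $\lambda_\pi$ is non-increasing with entries in $\{0,\dots,H\}$.

The grid has one row for each $v\in V$, and three blocks of $H$ columns. Column $j$ of block $\pi$ is prescribed $\lambda^*_{\pi,j}$ cells of color $\pi$, $m-\lambda^*_{\pi,j}$ cells of color $\pi+1$, and no cell of color $\pi+2$. The row projections are
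\[
 r^\pi_v=H+\alpha_\pi(v)-\alpha_{\pi-1}(v).
\]
Each color has total $mH$ on both sides, and~\eqref{eq:consistent} holds.

Let $x$ be a solution. The numbers $\alpha_\pi(v)+x_v$ are nonnegative and non-increasing along order $\pi$. By Lemma~\ref{lem:GR}, we can color block $\pi$ with the prescribed column projections so that row $v$ has $\alpha_\pi(v)+x_v$ cells of color $\pi$ there. Row $v$ also has $H-\alpha_{\pi-1}(v)-x_v$ cells of color $\pi$ in block $\pi-1$, which gives $r^\pi_v$ in total.

Now let $M$ have error $E$. Say that in block $\pi$, row $v$ has $\alpha_\pi(v)+y_\pi(v)$ cells of color $\pi$ and $z_\pi(v)$ cells of color $\pi+2$. Then
\[
 r^\pi_v(M)-r^\pi_v=y_\pi(v)-y_{\pi-1}(v)-z_{\pi-1}(v)+z_{\pi+1}(v).
\]
The sum of all the $z_\pi(v)$ is at most the column error, so $\|y_\pi-y_{\pi-1}\|_1\le E$ for every $\pi$. Let $P$ be the prefix of size $t$ of order $\pi$. Counting column by column, the rows of $P$ have at most $\sum_j\min(t,\lambda^*_{\pi,j})+E$ cells of color $\pi$ in block $\pi$. By~\eqref{eq:conj}, this means $y_\pi(P)\le b_\pi(t)+E$. Also $|y_0(V)|\le E$. Hence $y_0$ is a $2E$-solution.
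\end{myproof}

\subsection{Scan systems}

A \emph{scan system} has integer variables $x_u$ for $u$ in a set $U$ with three linear orders $\prec_0,\prec_1,\prec_2$, and a \emph{tape} of integer variables $q(0),\dots,q(T)$. Its constraints are divided into \emph{scans}. A scan has one or more \emph{heads} $h$, each with a sign $\varepsilon_h=\pm1$, and its $s$-th constraint compares
\[
 \sum_h\varepsilon_h\,q(t_{h,s})
\]
with an integer. We require that $0<t_{h,s}<T$, that $t_{h,s}$ is non-decreasing in $s$, and that the constraints of a scan are all upper bounds or all lower bounds.

Three of the scans, numbered $0,1,2$, are \emph{special}. In special scan $\pi$ the $s$-th sum has an additional term $x(P_s)$, where $P_1\subseteq P_2\subseteq\cdots$ are prefixes of $\prec_\pi$. The \emph{shape} of a system records the number of scans, which of them are special, and the signs of their heads.

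\begin{lemma}\label{lem:scan}
For every shape there is a constant $A$ with the following property. Given a scan system of that shape, whose right-hand sides have absolute value at most $B$, one can build in polynomial time a prefix system with parameter $B$ and $|V|\le|U|+AT$ such that:
\begin{itemize}
\item[(i)] if the scan system has a solution with $x(U)=q(0)=q(T)=0$, $|x_u|\le B$ and $|q(t)-q(t-1)|\le B$, then the prefix system has a solution;
\item[(ii)] every $K$-solution of the prefix system yields integer values $x,q$ that violate each constraint of the scan system by at most $AK$.
\end{itemize}
\end{lemma}
\begin{myproof}
\textbf{Lists.} A \emph{copy} with sign $\varepsilon$ is a list of $T$ new variables $y_1,\dots,y_T$. Its \emph{reading} at $t$ is $Q(t)=\varepsilon(y_1+\dots+y_t)$. Create one copy for every head, with the sign of that head. Place these head copies on a directed cycle. Between each two neighbors insert two or three \emph{auxiliary} copies, so that the signs alternate around the cycle. The set $V$ consists of $U$ and all the copies. We call $U$ and the copies \emph{lists}.

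\textbf{Tracks.} A \emph{track} is a linear order on a union of lists, with bounds on the sums of some of its prefixes. These are all upper bounds or all lower bounds. We create three kinds of tracks.
\begin{itemize}
\item Each scan has a track, made of the copies of its heads, together with $U$ if the scan is special. For $s=1,2,\dots$, append for each head $h$ the missing variables of its copy up to index $t_{h,s}$, and for a special scan the missing elements of $P_s$. The current prefix has sum $\sum_h\varepsilon_hQ_h(t_{h,s})$, plus $x(P_s)$ for a special scan. Bound it as in the $s$-th constraint. At the end append the remaining variables.
\item Each arc $(Y,Y')$ of the cycle has a track, called a \emph{link}, with the order $y_1,y'_1,y_2,y'_2,\dots$. Its prefix of length $2t$ has sum $\varepsilon(Q_Y(t)-Q_{Y'}(t))$, where $\varepsilon$ is the sign of $Y$. Bound these sums so as to express $Q_Y(t)\le Q_{Y'}(t)$ for $0<t<T$.
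\item Each auxiliary copy has a \emph{private} track, which contains only that copy and has no bounds.
\end{itemize}
Every list now lies in exactly three tracks.

\textbf{Directions.} We give each track a direction in $\{0,1,2\}$ so that the three tracks containing a list have different directions. The track of special scan $\pi$ gets direction $\pi$, and the tracks of the other scans get direction $0$. The two links at a head copy get the two directions not used by its scan. Between two head copies there remain one or two links, and we choose their directions so that consecutive links differ. Each private track gets the direction still missing at its copy.

\textbf{Heights.} We also give each track a real \emph{height}, so that tracks of the same direction have different heights, and the heights of the three tracks containing a list sum to zero.

The three special tracks get height $0$. Call a link \emph{free} if it does not enter a head copy. Assign independent indeterminates to the free links and to the tracks of the other scans. The equation of a head copy then determines the height of the link entering it. After that, the equation of an auxiliary copy determines the height of its private track. In the linear form determined by a copy, the links with coefficient $-1$ are exactly the free links containing that copy. These sets of links are nonempty, and they are different for different copies. So apart from the three zeros all heights are distinct linear forms, and we substitute numbers that keep them distinct. The heights depend only on the shape.

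\textbf{The prefix system.} Order $\pi$ of $V$ is the concatenation of the tracks of direction $\pi$ by increasing height, where the tracks with lower bounds are reversed. For a track $S$, let $S^-$ be the union of the tracks before it. We impose $x(S^-)\le0$ whenever $S^-\ne\emptyset$. A bound $x(P)\le b$ of $S$ becomes $x(S^-\cup P)\le b$. A bound $x(P)\ge b$ becomes $x(S^-\cup(S\setminus P))\le-b$.

For (i), keep the values on $U$ and put $y_t=\varepsilon(q(t)-q(t-1))$ in every copy. All readings equal $q$ and all lists have sum zero, so this is a solution.

For (ii), let $x$ be a $K$-solution. The constants hidden in $O(K)$ will depend only on the shape. Let $S_1,\dots,S_p$ be the tracks of one direction, with heights $h_1<\dots<h_p$, and let $X_j=x(S_1\cup\dots\cup S_j)$. Then
\[
 \sum_jh_j\,x(S_j)=h_p\,x(V)-\sum_{j<p}(h_{j+1}-h_j)X_j .
\]
Add these identities over the three directions. The left side vanishes, since the heights at each list sum to zero. Hence a fixed positive combination of all the $X_j$ has absolute value $O(K)$. Each $X_j$ is at most $K$, so each has absolute value $O(K)$.

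It follows that the bounds of every track hold up to $O(K)$. Going around the cycle of links shows that any two readings at a position $0<t<T$ differ by $O(K)$. Let $q$ be the reading of any one copy. The tracks of the scans then show that $x$ and $q$ satisfy every constraint up to $O(K)$.
\end{myproof}

\subsection{The construction}

Given an instance of \textsc{Set Splitting}, let $d=\lceil\log_2(\nu+\ell)\rceil$, $W=4^d$ and $B=2W$. We build a scan system with one gadget for each element $i\in\{1,\dots,\nu\}$.

The set $U$ has $\nu$ blocks. Block $i$ consists of the variables $x_{i,v}$, $v\in\Lambda$, of gadget $i$, and one \emph{balancing} variable. All three orders list the blocks by increasing $i$, with the balancing variable last in its block. The other variables of a block follow $<_0$ in $\prec_0$, $<_1$ in $\prec_1$, and the reverse of $<_2$ in $\prec_2$. The role of the variable $o$ of gadget $i$ is played by the sum of all blocks before block $i$.

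Between its two end cells $q(0)$ and $q(T)$, the tape holds, in this order,
\[
 g_1(0),\dots,g_1(W),\ \dots,\ g_\nu(0),\dots,g_\nu(W),\quad f_1(1),\dots,f_1(\nu),\ \dots,\ f_\ell(1),\dots,f_\ell(\nu).
\]
We write $f_0(i)$ for the cell $g_i(W)$. The constraints are those of all the gadgets, together with
\begin{align}
 &f_j(i)=f_{j-1}(i) &&\text{for } 1\le j\le\ell,\ 1\le i\le\nu,\label{eq:copy}\\
 &W\le f_j(a_j)+f_j(b_j)+f_j(c_j)\le2W &&\text{for } 1\le j\le\ell.\label{eq:triple}
\end{align}

List (G1) and (G2) lexicographically by $(i,t)$, \eqref{eq:copy} by $(j,i)$, and \eqref{eq:triple} by $j$. Then every term moves forward along the tape. So each of these four families gives two scans, one for each direction of inequality; a coefficient $2$ is realized by two heads. The constraints (G3) and (G4), listed by $i$ and then by $|P|$, give the three special scans. The shape does not depend on the input.

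Applying Lemma~\ref{lem:scan} and then Lemma~\ref{lem:prefix}, we obtain in polynomial time a 3-color instance with $m+n\le2^{O(d)}$.

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ such that it is NP-hard to distinguish feasible instances of \textsc{3-color Tomography} from instances with $\opt>c_0\log(m+n)$.
\end{theorem}
\begin{myproof}
Suppose that $\theta$ solves the \textsc{Set Splitting} instance. Put $x_{i,v}=\theta_i\omega(v)$, $g_i(t)=\theta_it$, $f_j(i)=\theta_iW$ and $q(0)=q(T)=0$, and give the balancing variable of block $i$ the value $-\theta_iW$. Every block has sum zero, and all constraints hold. By Lemmas~\ref{lem:scan} and~\ref{lem:prefix}, the 3-color instance is feasible.

For the converse, suppose that some coloring has error $E\le d/(864A)$. By the same lemmas, there are integer values that violate each constraint of the scan system by at most $\eta=d/432$. Let $\theta_i=g_i(W)/W$. By Lemma~\ref{lem:gadget}, $\theta_i$ is within $1/6$ of an integer $\bar\theta_i$.

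By~\eqref{eq:copy} we have $|f_j(i)-\theta_iW|\le\ell\eta$. So by~\eqref{eq:triple}, the sum $\theta_{a_j}+\theta_{b_j}+\theta_{c_j}$ is within $(3\ell+1)\eta/W$ of the interval $[1,2]$. This is less than $1/2$, because $W\ge\ell d$. Hence the integer $\bar\theta_{a_j}+\bar\theta_{b_j}+\bar\theta_{c_j}$ is $1$ or $2$. Every triple therefore has an entry $i$ with $\bar\theta_i\ge1$ and an entry $i$ with $\bar\theta_i\le0$, and the indicator vector of $\{i:\bar\theta_i\ge1\}$ is a solution.

So if the \textsc{Set Splitting} instance has no solution, then $\opt>d/(864A)=\Omega(\log(m+n))$.
\end{myproof}

\section{Related problems}

\subsection{An algorithm with logarithmic error}

We now show that the gap in Theorem~\ref{thm:main} has the right order. The algorithm repeatedly groups variables and passes to a vertex of a polytope, like those of Karmarkar and Karp~\cite{KK} and of Bohus~\cite{Bohus}. Each round halves the number of fractional cells and adds only a constant to the error.

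A \emph{fractional coloring} $x$ assigns to each cell $e$ a probability vector $(x^0_e,x^1_e,x^2_e)$. Its projections are the corresponding sums, and its error is defined as before. Let $F(x)$ be the set of \emph{fractional} cells, those where $x_e$ is not a unit vector. We call $x$ \emph{sparse} if any $p$ rows and $p'$ columns meet in at most $2(p+p')$ fractional cells. All numbers in this section are rational.

The first lemma is due to Dragani\'c \emph{et al.}~\cite{Draganic}. We repeat their argument with a locally optimal ordering, since we need polynomial time.

\begin{lemma}\label{lem:path}
For every $p$ there is $\gamma>0$ such that, in any tournament with $u$ vertices, one can find in polynomial time a sequence $e_1,e_2,\dots$ of at least $\gamma u$ distinct vertices with $e_s\to e_t$ whenever $0<t-s\le p$.
\end{lemma}
\begin{myproof}
By local search, order the vertices so that moving a single vertex cannot increase the number of forward arcs. Then each vertex has arcs to at least half of any interval that starts right after it. Cut the order into blocks of size $t=8\cdot2^{16p}$, discarding the remainder. Each vertex has at least $t/2$ arcs into the two blocks after its own, when these exist.

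Any $2^{8p}$ vertices contain a transitive set of size $8p$. Let $S$ be such a set within one block. It sends at least $4pt$ arcs into the next two blocks. Vertices with fewer than $p$ in-neighbors in $S$ receive at most $2pt$ of them, so at least $t/4$ vertices have $p$ or more. By pigeonhole, some $p$-subset $S'$ of $S$ has at least $2^{8p}$ common out-neighbors in one of these two blocks. Output $S'$ in its transitive order, and continue with a transitive set of size $8p$ among these out-neighbors.

Starting in the first block, we advance by at most two blocks in each step. This gives a sequence of length linear in $u$. For small $u$ a single vertex suffices.
\end{myproof}

\begin{lemma}\label{lem:round}
Given a fractional coloring $x$ and $q$ linear functionals, one can find in polynomial time a fractional coloring $a$ with $|F(a)|\le3(q+1)$ that agrees with $x$ outside $F(x)$, has the same row error, and gives the functionals the same values. The same holds with the column error in place of the row error.
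\end{lemma}
\begin{myproof}
Let $R_i$ be the polytope of fractional colorings $a$ of row $i$ that agree with $x$ outside $F(x)$ and satisfy $\lfloor r^c_i(x)\rfloor\le r^c_i(a)\le\lceil r^c_i(x)\rceil$ for each $c$. Its constraints come from a bipartite incidence matrix, so its vertices are integral. The row error is affine on $R=\prod_iR_i$. Fixing it and the functionals gives $q+1$ equations, and we let $a$ be a vertex of the part of $R$ where they hold.

The smallest face of $R$ containing $a$ has dimension at most $q+1$. A row with $p\ge1$ fractional cells contributes at least $1$ to this dimension, because it is not a vertex of $R_i$. It also contributes at least $p-2$, because preserving its projections imposes only two equations. Finally $\max(1,p-2)\ge p/3$.
\end{myproof}

\begin{lemma}\label{lem:halve}
There are constants $N_0$ and $C$ such that, given a sparse $x$ with $N=|F(x)|\ge N_0$, one can find in polynomial time a fractional coloring $x'$ with $|F(x')|\le N/2$ and $\err(x')\le\err(x)+C$.
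\end{lemma}
\begin{myproof}
We will round $x$ twice, once for the rows and once for the columns, and then reconcile the two results by local changes. Let $F=F(x)$, and let $L$ be a large integer constant to be chosen at the end.

\textbf{Repairs.} Fix a color $c$, and write $c'=c+1$ and $c''=c+2$. Let $e,f\in F$, and think of $e$ as having color $c$ and of $f$ as having color $c'$. A \emph{repair of type $c$} for $(e,f)$ is a recoloring whose whole effect on the projections is to turn one $c$ into $c'$ in the column of $e$, and one $c'$ into $c$ in the column of $f$.

If $e$ and $f$ are in the same column, and in particular if $e=f$, then doing nothing is a repair. If they are in different columns of the same row, we swap their colors. Otherwise let $e=(i,j)$ and $f=(i',j')$, and suppose that the two \emph{cross cells} $(i,j')$ and $(i',j)$ are not in $F$. Rank the colors as $c'<c''<c$, and write $e\to f$ if the color of $(i,j')$ has rank at most that of $(i',j)$. At least one of $e\to f$ and $f\to e$ holds. If $e\to f$, then one of the following gives a repair:
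\begin{itemize}
\item if $(i,j')$ has color $c'$, swap it with $e$;
\item if $(i',j)$ has color $c$, swap it with $f$;
\item if both cross cells have color $c''$, perform both of these swaps.
\end{itemize}
We regard a repair as an integer vector, and will add nonnegative multiples of it to a fractional coloring.

\textbf{Groups.} An \emph{item} is a cell $e\in F$ together with a type $c$. Its \emph{weight} is $x^c_ex^{c'}_e$. We distribute the $3N$ items into groups, each of a single type. An item may be shared between two groups. We write $\varphi_G(e)\in[0,1]$ for its share in $G$, and the weight of $G$ is $\sum_e\varphi_G(e)x^c_ex^{c'}_e$. Some ordered pairs $(G,G')$ of groups, of the same type and weight, will be \emph{coupled}. For these, every pair $(e,f)$ with $e$ in $G$ and $f$ in $G'$ will have a repair.

First, the items of weight at most $1/N$ form one uncoupled group for each type. Next, as long as some line contains $L$ ungrouped items of the same type, we make them a group and couple it with itself. After this, each line has fewer than $L$ ungrouped items of each type.

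Divide the remaining items into at most $3\log_2N$ \emph{classes}. A class consists of the items of one type with weights in $(\delta/2,\delta]$, where $\delta$ is a power of $1/2$. We treat the classes one at a time. From each we repeatedly extract a sequence $e_1,e_2,\dots$ of ungrouped items, in distinct rows and columns, with $e_s\to e_t$ whenever $0<t-s\le4L$. We \emph{reserve} the cross cells of all these pairs. Each item accounts for at most $8L$ reserved cells in its row, so no row ever has more than $24L^2$ reserved cells.

To find such a sequence among the $u$ remaining items of a class, say that two of them \emph{conflict} if they share a line or if one of their cross cells is fractional or already reserved. At most $Lu$ pairs share a line. By sparsity, the rows and columns of the $u$ items meet in at most $4u+24L^2u$ fractional or reserved cells, and each of these is a cross cell of at most $L^2$ pairs. So there are $O_L(u)$ conflicts, and a greedy choice gives $\Omega_L(u)$ items without conflict. On these items $\to$ contains a tournament, and Lemma~\ref{lem:path} gives a sequence of length $\Omega_L(u)$. No cell is ever reserved for two different pairs.

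After $O_L(1)$ extractions, at most a fraction $1/L$ of the class remains. Each remaining item becomes a group of its own, coupled with itself.

It remains to turn the sequences into groups. Lay the items of a sequence consecutively on the real axis, as intervals whose lengths are their weights. Cut their union into windows of length $L\delta$, the last of which may be shorter. Each window $G$ is a group, and $\varphi_G(e)$ is the fraction of the interval of $e$ that lies in it. Couple each window with the next one, if both have full length. If $e$ is in the first and $f$ in the second, then $e=f$ or $e$ precedes $f$ by at most $4L$ positions, so a repair exists.

For $N$ large in terms of $L$, the number $g$ of groups satisfies
\[
 g\le3+\frac{3N}L+\frac{3N}L+O_L(\log N)\le\frac{7N}L .
\]
Each group is the first member of at most one couple, and the second member of at most one. Let $\mu$ be the total weight of the groups that are not a first member, plus the total weight of those that are not a second member. The three initial groups contribute at most $6$ to $\mu$, and each sequence contributes at most $4L\delta$. There are $O_L(1)$ sequences for each $\delta$, so $\mu=O_L(1)$.

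\textbf{Rounding.} For fractional colorings $a$ and $b$, define the \emph{surplus} of an item as $a^c_eb^{c'}_e$ and its \emph{deficit} as $a^{c'}_eb^c_e$. Writing $\mathbf 1_c$ for the unit vector of color $c$, we have
\begin{equation}\label{eq:split}
 a_e-b_e=\sum_c\big(a^c_eb^{c'}_e-a^{c'}_eb^c_e\big)(\mathbf 1_c-\mathbf 1_{c'}).
\end{equation}
We maintain the $2g$ equations stating that the total surplus and the total deficit of each group, counted with the shares $\varphi_G$, both equal its weight. They hold for $a=b=x$. They are linear in $a$ when $b$ is fixed, and linear in $b$ when $a$ is fixed. So we apply Lemma~\ref{lem:round} first to $a$, with the row error, and then to $b$, with the column error. Now $a$ has the row error of $x$, $b$ has the column error of $x$, and $|F(a)|,|F(b)|\le6g+3$.

\textbf{Reconciling.} For each couple $(G,G')$, consider the transportation problem whose supplies are the shares of surplus in $G$, and whose demands are the shares of deficit in $G'$. These numbers lie in $[0,1]$, and the two totals agree. If $h$ of the numbers are not integers, then there is a transportation plan with at most $2h$ non-integer entries. Indeed, first pair unit supplies with unit demands as long as possible. At most $h$ units remain, and the north-west corner rule finishes with at most $2h$ nonzero entries.

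Whenever a plan sends an amount $\beta$ from $e$ to $f$, add $\beta$ times the repair for $(e,f)$ to $a$. Let $x'$ be the result. A cell $e\in F$ loses at most $a^c_eb^{c+1}_e+a^c_eb^{c-1}_e\le a^c_e$ of color $c$. A cross cell serves only one pair, so it loses at most one unit of its color. Hence $x'$ is a fractional coloring.

The row projections of $x'$ are those of $a$. By~\eqref{eq:split}, its column projections differ from those of $b$ only through the surplus and deficit that were not transported, and so by at most $2\mu$ in total. Thus $\err(x')\le\err(x)+2\mu$.

A supply or demand is an integer unless its cell is in $F(a)\cup F(b)$ or its share is fractional. Each cell gives at most $12$ supplies and demands, and each group has at most two fractional shares. So the sum of $h$ over all couples is at most $12(12g+6)+4g$. A fractional cell of $x'$ is either in $F(a)$, or is one of the at most four cells of a repair with non-integer amount. Therefore $|F(x')|\le C_1g$ for an integer $C_1$ that does not depend on $L$. Taking $L=14C_1$ gives $|F(x')|\le N/2$.
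\end{myproof}

\begin{theorem}\label{thm:alg}
For \textsc{3-color Tomography}, a coloring with error at most $\opt+O(\log(m+n))$ can be computed in polynomial time.
\end{theorem}
\begin{myproof}
Minimizing the error over fractional colorings, with the colors of some cells fixed, is a linear program with one auxiliary variable for each absolute value. Any vertex solution is sparse. Indeed, suppose that $p$ rows and $p'$ columns meet in more than $2(p+p')$ fractional cells. Each such cell has at least one degree of freedom, and preserving the projections of a line imposes two equations. So the solution could be perturbed in two opposite directions without changing any projection.

Start with an optimal vertex $x$ of the program with no fixed cells. Then $\err(x)\le\opt$ and $|F(x)|\le2(m+n)$. While $|F(x)|\ge N_0$, compute $x'$ by Lemma~\ref{lem:halve}. Then replace $x$ by an optimal vertex of the program in which exactly the cells outside $F(x')$ are fixed, to their colors in $x'$. Since $x'$ is feasible for this program, the error grows by at most $C$, and the number of fractional cells is at least halved. These programs have small integer data, so bit lengths do not accumulate.

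After $O(\log(m+n))$ rounds fewer than $N_0$ fractional cells remain. Coloring them arbitrarily adds at most $4N_0$ to the error.
\end{myproof}

\subsection{Four or more colors}

With a fourth color, many copies of an instance can be arranged so that their errors cannot cancel. The cells between the copies are forced by a linear objective, a standard device used for example by Deza \emph{et al.}~\cite{DLMO}.

\begin{theorem}\label{thm:more}
Let $k\ge4$, $\beta=k-4+\log_34$ and $0<\alpha<1-1/\beta$. It is NP-hard to distinguish feasible instances of \textsc{$k$-color Tomography} from instances with $\opt>(m+n)^\alpha$. For $k=4$ this holds with $\alpha=0.2$.
\end{theorem}
\begin{myproof}
For $t\ge1$ we define a set $Z\subset\mathbb Z^k$ of size $4^t3^{(k-4)t}=3^{\beta t}$. To obtain a point $z\in Z$, choose a word $w_0\dots w_{t-1}$ over $\{0,1,2,*\}$ and let $z_c=\sum_{s:\,w_s=c}3^s$ for $c=0,1,2$. Choose $z_c\in\{0,\dots,3^t-1\}$ freely for $4\le c<k$. Finally choose $z_3$ so that the coordinates sum to zero.

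Let $\delta_c=0$ for $c\le2$ and $\delta_c=c/k$ for $c\ge3$. For $z,z'\in Z$, the \emph{score} of color $c$ is $z_c-z'_c-\delta_c$. If $z=z'$, then the colors of best score are $0,1,2$.

We claim that if $z\neq z'$, then the best color is unique. The best score is positive, since $z-z'$ is a nonzero integer vector with sum zero. By considering fractional parts, two colors $c\neq c'$ can tie only if both are in $\{0,1,2\}$. In that case $z_c-z_{c'}=z'_c-z'_{c'}$. Balanced ternary expansions are unique, so $z_c=z'_c$ and the tied score is $0$. This proves the claim.

Let $\cal I$ be a 3-color instance on an $m_0\times n_0$ grid. We form a grid of $m_0\times n_0$ blocks indexed by $Z\times Z$. The prescribed projections are the sum of two parts: those of $\cal I$ in every diagonal block, and those obtained by filling each other block $(z,z')$ with its best color. If $\cal I$ is feasible, then so is the new instance.

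Suppose that $\cal I$ is not feasible, and let $M$ be a coloring with error $E$. The total score of all cells is a linear function of the projections, with coefficients of absolute value at most $k3^t$. By~\eqref{eq:consistent} for $\cal I$, its value at the prescribed projections is the sum of the best scores of all cells. A cell without a best color loses at least $1/k$. So $M$ has at most $k^23^tE$ such cells.

Hence for all but at most $2k^23^tE$ points $z$, every cell in block row $z$ and in block column $z$ has a best color. For such a $z$, the block $(z,z)$ is 3-colored, and its error with respect to $\cal I$ equals the error of $M$ on its lines. This error is at least $1$. Thus $E\ge|Z|-2k^23^tE$, and
\[
 E\ge\frac{|Z|}{3k^23^t}=\frac{|Z|^{1-1/\beta}}{3k^2}.
\]
Since $m+n=|Z|(m_0+n_0)$, this exceeds $(m+n)^\alpha$ for some $t=O(\log(m_0+n_0))$. The theorem follows from the NP-hardness for three colors.
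\end{myproof}

For every fixed $k$, rounding a vertex of the linear program gives error $\opt+O(m+n)$, so the exponent cannot exceed $1$. We have not determined the best exponent for $k\ge4$.

\end{document}
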